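\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\lc}{\lesssim}

\begin{document}

\title{Carleson's theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best constant in the $L^2$ Carleson--Hunt inequality for
cubic partial sums on $\T^d$ has exact order $\sqrt d$. For sums of functions
of at most $m$ variables each, the order is $\sqrt m$ in every dimension
$d\ge m$, and the same holds for the $r$-variation, $r>2$. As an application we
determine which weights in the number of active variables guarantee almost
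everywhere convergence on the infinite torus along all exhaustions by boxes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$. For $f\in L^2(\T^d)$ consider
the cubic partial sums
\[
S_nf(x)=\sum_{k\in[-n,n]^d}\widehat f(k)\,e(k\cdot x),\qquad n=0,1,2,\dots
\]
The theorem of Carleson \cite{Ca} and Hunt \cite{Hu} was extended to these sums
by Fefferman \cite{Fe}, Sj\"olin \cite{Sj} and Tevzadze \cite{Te}. Splitting
the frequencies according to their largest coordinate and applying the
one-dimensional theorem to each of the $d$ pieces gives
\begin{equation}\label{classical}
\big\|\sup_n|S_nf|\big\|_{L^2(\T^d)}\le C\sqrt d\,\|f\|_{L^2(\T^d)}.
\end{equation}
On $L^p$ with $p\ne2$, tensor products show that already the norms of the
individual operators $S_n$ can grow exponentially in $d$. On $L^2$ these norms
equal one, and the true dependence of the maximal inequality on $d$ is less
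clear.

In this paper we determine that dependence. The factor $\sqrt d$ is sharp, but
what it measures is the number of variables that interact in $f$, rather than
the total number of variables.

We allow $d=\omega$. Then $\T^\omega$ is the product of countably many circles,
and $\Z^\omega$ denotes the group of finitely supported integer sequences. Let
$\#k$ be the number of nonzero coordinates of $k$. We say that $f$ has
\emph{order at most $m$} if $\widehat f(k)=0$ whenever $\#k>m$. In other words,
$f$ is a sum of functions each of which depends on at most $m$ variables.

A \emph{box} is a finite set $\prod_jI_j\subset\Z^d$, where each $I_j$ is an
interval of integers containing $0$. Given an increasing sequence of boxes
$(B_n)_{n\ge0}$, we write
\[
S_nf(x)=\sum_{k\in B_n}\widehat f(k)\,e(k\cdot x),
\]
and we denote the sequence $(S_nf(x))_{n\ge0}$ by $S[f](x)$. For a scalar
sequence $a=(a_n)_{n\ge0}$ we put $a_{-1}=0$ and
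\[
\|a\|_{V^r}=\sup_K\ \sup_{-1\le n_0<\dots<n_K}
\Big(\sum_{\ell=1}^K|a_{n_\ell}-a_{n_{\ell-1}}|^r\Big)^{1/r}.
\]
With this convention $\sup_n|a_n|\le\|a\|_{V^r}$.

\begin{theorem}\label{upper}
Let $r>2$, $m\ge1$ and $1\le d\le\omega$. For every increasing sequence of
boxes and every $f\in L^2(\T^d)$ of order at most $m$,
\begin{equation}\label{main}
\|S[f]\|_{L^2(V^r)}\le C_r\sqrt m\,\|f\|_{L^2}.
\end{equation}
The constant $C_r$ depends only on $r$.
\end{theorem}

The bound cannot be improved, even for the maximal function of the cubic sums
of a bounded analytic polynomial.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ with the following property. For every
$m\ge1$ there is a trigonometric polynomial $P$ on $\T^m$, with frequencies in
$[0,\infty)^m$ and $\|P\|_\infty\le1$, whose cubic partial sums satisfy
\[
\meas\big\{x:\sup_n|S_nP(x)|\ge c\sqrt m\big\}\ge\tfrac1{20}.
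\]
\end{theorem}

Thus for cubic sums of functions of order at most $m$ on $\T^d$, the best
constants in the weak type, strong type and $r$-variation inequalities on $L^2$
are all comparable to $\min\{m,d\}^{1/2}$. In particular \eqref{classical} is
sharp.

We now turn to $\T^\omega$. An \emph{exhaustion} is an increasing sequence of
boxes with union $\Z^\omega$. We write $[-b,a]^d$ for the box whose first $d$
factors are $[-b,a]\cap\Z$ and whose other factors are $\{0\}$. For a
nondecreasing weight $w:\{0,1,2,\dots\}\to[1,\infty)$, let $H_w$ be the space
of $f\in L^2(\T^\omega)$ with
\[
\|f\|_w^2=\sum_kw(\#k)\,|\widehat f(k)|^2<\infty.
\]

\begin{theorem}\label{infinite}
Let $(d_n)$ and $(b_n)$ be nondecreasing sequences of positive integers with
$d_n\to\infty$ and $b_n/n\to\infty$.
\begin{enumerate}
\item[(i)] Suppose $\sum_m1/w(m)<\infty$. Then for every exhaustion, every
$r>2$ and every $f\in H_w$ we have $\|S[f]\|_{L^2(V^r)}\le C_{r,w}\|f\|_w$, and
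$S_nf\to f$ almost everywhere.
\item[(ii)] Suppose $\sum_m1/w(m)=\infty$, and let $B_n=[-b_n,n]^{d_n}$. Then
there is $f\in H_w$ with $\sup_n|S_nf|=\infty$ almost everywhere.
\item[(iii)] Suppose $\liminf_m w(m)/m=0$, and let $B_n=[-n,n]^{d_n}$. Then
there is a continuous $f\in H_w$ with $\sup_n|S_nf|=\infty$ almost everywhere.
This function is a uniform limit of analytic polynomials, and all its partial
derivatives, of every order, exist and are continuous.
\end{enumerate}
\end{theorem}

So $\sum1/w(m)<\infty$ is necessary and sufficient for convergence in $H_w$
along all exhaustions. If only cubes are considered, Theorem \ref{infinite}
shows that $w(m)=(1+m)\log^{1+\epsilon}(3+m)$ suffices and that no $w(m)=o(m)$
does. We have not been able to decide the case $w(m)=1+m$ for cubes.

Rubio de Francia \cite{RdF} advocated Fourier analysis on $\T^\omega$ as the
theory of multiple Fourier series with estimates uniform in the dimension; see
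also the introduction of \cite{KMPRR}. His note characterizes norm convergence
of rectangular sums in mixed norm spaces. It also announces that pointwise
convergence fails in general and holds under certain restrictions on the
coefficients, with proofs that are only sketched (cf.\ \cite{FR2}). We
therefore make no claim to the bare fact that convergence can fail on
$\T^\omega$. What is new, as far as we know, is the exact order of the constants
and the resulting criterion. Fej\'er means on $\T^\omega$ were studied by
Fufaev \cite{Fu}. Fern\'andez and Roncal \cite{FR1} constructed smooth
functions whose Fourier series do not converge absolutely, a conclusion which
Theorem \ref{infinite}(iii) strengthens. That part of the theorem also
contrasts with the result of Hedenmalm and Saksman \cite{HS} that the series of
a function in $H^2(\T^\omega)$ converges almost everywhere when it is summed as
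a Dirichlet series. In a fixed dimension, variation estimates for polyhedral
sums were obtained by Dabhi \cite{Da}.

The one deep result that we use is the variation norm Carleson theorem of
Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW}. It is needed even for the
maximal function and $m=1$, because we must exploit cancellation among the $d$
pieces mentioned above. Random signs produce such cancellation in variation
norms, a phenomenon studied by Pisier and Xu \cite{PX}, but not in the supremum
norm. Our pieces are not independent. To introduce random coefficients we adapt
the identity by which Ivanisvili, van Handel and Volberg \cite{IVV} proved that
Rademacher type implies Enflo type. The lower bounds rest on the binary tree
behind the divergent rearrangements of Haar series due to Ul'yanov and
Olevskii (see \cite{KS}). Karagulyan \cite{Ka} placed the nodes of such a tree
in separate sectors of the frequency plane. We place an entire generation of
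the tree on a single moving face of the cube, so that $m$ faces carry a tree of
depth $m$.

Section \ref{optimality} contains the construction and the proof of Theorem
\ref{lower}. In Section \ref{reduction} we express $S[f]$ through
one-dimensional partial sums. Section \ref{auxiliary} gives two estimates for
sums in variation norms, and Theorem \ref{upper} is proved in Section
\ref{conclusion}. Theorem \ref{infinite} is deduced in Appendix
\ref{appendix}.

\medskip

\noindent{\it Some notation.} We write $X\lc Y$ if $X\le CY$ with a constant
that depends at most on the variation exponents. Every torus carries its Haar
probability measure, denoted by $\meas$ or $dx$. The \emph{frequencies} of $f$
are the points $k$ with $\widehat f(k)\neq0$.

\section{Optimality of the constant}\label{optimality}

It is convenient to begin with one-sided sums. For a trigonometric polynomial
$F$ on $\T^m$ let
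\[
T_nF(x)=\sum_{k_1\le n,\dots,k_m\le n}\widehat F(k)\,e(k\cdot x).
\]

\begin{proposition}\label{tree}
For every $m\ge1$ there is a number $D_m$ with the following property. For
every integer $A\ge0$ there are trigonometric polynomials
$\Delta_1,\dots,\Delta_m$ on $\T^m$ such that:
\begin{enumerate}
\item[(a)] $\|\Delta_j\|_\infty\le1$, and every frequency $k$ of $\Delta_j$
satisfies
\begin{gather*}
-D_m(A+2^m)\le k_i<0\quad(i<j),\\
A<k_j<A+2^m,\qquad k_i=0\quad(i>j).
\end{gather*}
\item[(b)] If $a_1,\dots,a_m\ge0$, $a=\sum_ja_j$ and $F=\sum_ja_j\Delta_j$,
then
\[
\meas\Big\{x:\max_{0\le n<2^m}|T_{A+n}F(x)|\ge\frac a{10}\Big\}\ge\frac1{10}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be the indicator function of $\{t\in\T:\cos2\pi t>0\}$. Choose a
Fej\'er mean $\sigma_1$ of $\chi$, of degree $M\ge1$, such that
\begin{equation}\label{fejer}
\int_\T|\sigma_1-\chi|\,dt\le\frac1{20m},
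\end{equation}
and put $\sigma_0=1-\sigma_1$. Both functions take values in $[0,1]$, and $M$
depends only on $m$. Let $\Lambda=A+2^m$.

For a binary word $v$ we denote by $v|i$ the word formed by its first $i$
letters. For $1\le j\le m$ and $v\in\{0,1\}^{j-1}$ define
\begin{align*}
n_v&=2^{m-j}+\sum_{i<j}v_i2^{m-i},\\
\theta_v(x)&=(A+n_v)x_j-\Lambda(M+1)^{j-1}(x_1+\dots+x_{j-1}),\\
p_v(x)&=\prod_{i<j}\sigma_{v_i}\big(\theta_{v|i-1}(x)\big).
\end{align*}
Then $0<n_v<2^m$. Since $\sigma_0+\sigma_1=1$, induction on $j$ gives
\begin{equation}\label{unity}
p_v\ge0,\qquad\sum_{v\in\{0,1\}^{j-1}}p_v=1.
\end{equation}
We set
\[
\Delta_j=\sum_{v\in\{0,1\}^{j-1}}p_v\,e(\theta_v),
\]
so that $|\Delta_j|\le1$.

The function $p_v$ depends only on $x_1,\dots,x_{j-1}$. The coefficients of the
linear form $\theta_{v|i-1}$ are at most $\Lambda(M+1)^{i-1}$ in absolute
value. Hence each coordinate of a frequency of $p_v$ is bounded in absolute
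value by
\[
M\Lambda\sum_{i<j}(M+1)^{i-1}=\Lambda(M+1)^{j-1}-\Lambda.
\]
The frequencies of $p_ve(\theta_v)$ therefore have $k_j=A+n_v$, $k_i=0$ for
$i>j$, and $-2\Lambda(M+1)^{j-1}\le k_i\le-\Lambda$ for $i<j$. This proves (a)
with $D_m=2(M+1)^m$. It also shows that, for $n\ge0$,
\begin{equation}\label{partial}
T_{A+n}\Delta_j=\sum_{\substack{v\in\{0,1\}^{j-1}\\ n_v\le n}}p_v\,e(\theta_v).
\end{equation}

To prove (b) we associate with $x$ a word $u=u(x)\in\{0,1\}^m$ by the recursion
\[
\phi_j(x)=\theta_{u|j-1}(x),\qquad u_j=\chi(\phi_j(x)),\qquad j=1,\dots,m.
\]
The word $u|j-1$ depends only on $x_1,\dots,x_{j-1}$, and $A+n_{u|j-1}$ is a
nonzero integer. Integrating first in $x_j$, we see that $\phi_j$ is uniformly
distributed in $\T$. Let $q=\prod_{j=1}^m\sigma_{u_j}(\phi_j)$. Then
$p_{u|j-1}\ge q$ for every $j$, and by \eqref{fejer}
\begin{equation}\label{q}
\int(1-q)\,dx\le\sum_{j=1}^m\int|\sigma_1-\chi|(\phi_j(x))\,dx\le\frac1{20}.
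\end{equation}

Now take $n=n(x)=\sum_{i=1}^mu_i2^{m-i}$, which lies in $[0,2^m)$. Since
\[
n-n_{u|j-1}=(u_j-1)2^{m-j}+\sum_{i>j}u_i2^{m-i},
\]
we have $n_{u|j-1}\le n$ if and only if $u_j=1$. By \eqref{unity} the words
$v\ne u|j-1$ of length $j-1$ have total weight $\sum p_v\le1-q$. Thus
\eqref{partial} gives
\[
\big|T_{A+n}\Delta_j(x)-u_j\,e(\phi_j(x))\big|\le2(1-q(x)).
\]
Let $\Phi$ denote the maximal function in (b). Taking real parts, we obtain
\[
\Phi\ge\sum_{j=1}^ma_j\max\{\cos2\pi\phi_j,0\}-2a(1-q).
\]
By \eqref{q}, $\int\Phi\ge(\frac1\pi-\frac1{10})a\ge a/5$. On the other hand
$\Phi\le a$ everywhere, by \eqref{unity} and \eqref{partial}. So
$a/5\le a/10+a\meas\{\Phi\ge a/10\}$, which yields (b).
\end{proof}

To obtain a bounded example we truncate. The error is controlled by Theorem
\ref{upper}, whose proof does not use this section.

\begin{proof}[Proof of Theorem \ref{lower}]
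Apply Proposition \ref{tree} with $A=0$ and $F=m^{-1/2}\sum_j\Delta_j$. By (a),
$\Delta_j$ depends only on $x_1,\dots,x_j$ and has mean zero in $x_j$. So the
$\Delta_j$ are martingale differences bounded by one, and Azuma's inequality
for their real and imaginary parts gives $\|F\|_4\le C$, with $C$ absolute.

For $K\ge1$, the function which equals $F$ where $|F|\le K$ and vanishes
elsewhere is within $\|F\|_4^2/K$ of $F$ in $L^2$. A suitable Fej\'er mean $G$
of this function is a trigonometric polynomial with
\[
\|G\|_\infty\le K,\qquad\|F-G\|_2\le(C^2+1)/K.
\]
Choose an integer $D\ge2^m$ such that all frequencies of $F$ and $G$ lie in
$[-D,D]^m$. Theorem \ref{upper}, with $r=3$ and the boxes $[-D,n]^m$, gives
\[
\big\|\sup_{n\ge0}|T_n(F-G)|\big\|_2\le C'\sqrt m/K.
\]
We fix $K$ to be a sufficiently large absolute constant. By Chebyshev's
inequality this supremum then exceeds $\sqrt m/20$ only on a set of measure at
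most $1/20$. Proposition \ref{tree}(b), with $a=\sqrt m$, shows that
\[
\meas\Big\{\max_{0\le n<2^m}|T_nG|\ge\sqrt m/20\Big\}\ge\tfrac1{20}.
\]
Finally, for any integer $L>D$ let
\begin{equation}\label{P}
P(x)=K^{-1}e\big(L(x_1+\dots+x_m)\big)\,G(x).
\end{equation}
The frequencies of $P$ lie in $[L-D,L+D]^m$, and so its cubic partial sums
satisfy $|S_{L+n}P|=K^{-1}|T_nG|$ for $n\ge0$. The theorem follows with
$c=1/(20K)$.
\end{proof}

\section{Reduction to one variable}\label{reduction}

We use the case $p=2$ of \cite[Theorem 1.1]{OSTTW}. It states that for $s>2$
the symmetric partial sums $S_n$ on the circle satisfy
\begin{equation}\label{osttw}
\|S[g]\|_{L^2(\T;V^s)}\lc\|g\|_{L^2(\T)}.
\end{equation}
(Our convention $a_{-1}=0$ adds at most $|\widehat g(0)|$ to the variation
considered there.) The same bound then holds for the partial sums over any
increasing sequence of intervals $[-\alpha_n,\beta_n]$ containing $0$. Indeed,
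write $g=g_-+g_+$, where $g_-$ has negative and $g_+$ has nonnegative
frequencies. The $n$th sum is $S_{\alpha_n}g_-+S_{\beta_n}g_+$, and
$\alpha_n$ and $\beta_n$ are nondecreasing.

Let $B_n=\prod_jI_j(n)$ be an increasing sequence of boxes. By monotone
convergence it suffices to prove \eqref{main} with the variation restricted to
$n\le n_*$, uniformly in $n_*$. We may then replace $f$ by $S_{n_*}f$. From now
on, therefore, $d$ is finite, all sequences are indexed by $0\le n\le n_*$, and
all functions have their frequencies in $B_{n_*}$.

The following lemma is the decomposition behind \eqref{classical}. We arrange
that the $j$th piece has mean zero in the $j$th variable.

\begin{lemma}\label{pieces}
Let $s>2$, and let $g$ have its frequencies in $B_{n_*}\setminus\{0\}$. Then
$S[g]=\sum_{j=1}^dF_j$, where each $F_j$ is a sequence-valued trigonometric
polynomial,
\[
\int_\T F_j(x)\,dx_j=0,\qquad\text{and}\qquad
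\sum_{j=1}^d\|F_j\|_{L^2(V^s)}^2\lc\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
For $l\in I_j(n_*)$ let $\tau_j(l)$ be the least $n$ with $l\in I_j(n)$. Note
that $\tau_j(0)=0$. For $k\in B_{n_*}\setminus\{0\}$ let $\iota(k)$ be the least
index which maximizes $\tau_j(k_j)$ among the $j$ with $k_j\ne0$. If
$\iota(k)=j$, then $k\in B_n$ holds exactly when $k_j\in I_j(n)$. Put
\[
g_j(x)=\sum_{\iota(k)=j}\widehat g(k)\,e(k\cdot x),\qquad F_j=S[g_j].
\]
Then $F_j$ has mean zero in $x_j$, and it is the sequence of partial sums of
$g_j$ in the single variable $x_j$, over the intervals $I_j(n)$. By
\eqref{osttw} and Fubini's theorem, $\|F_j\|_{L^2(V^s)}\lc\|g_j\|_2$. It
remains to note that the $g_j$ are orthogonal and have sum $g$.
\end{proof}

\section{Two auxiliary estimates}\label{auxiliary}

Throughout this section $2<s<r<\infty$. The first estimate is a Rademacher type
inequality for variation norms; compare \cite{PX}. Since we can afford a loss
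in the exponent, a short chaining argument suffices.

\begin{proposition}\label{type}
Let $a^1,\dots,a^d$ be finite scalar sequences, and let
$\epsilon_1,\dots,\epsilon_d$ be independent random signs. Then
\[
\E\Big\|\sum_{j=1}^d\epsilon_ja^j\Big\|_{V^r}^2\lc\sum_{j=1}^d\|a^j\|_{V^s}^2.
\]
\end{proposition}

\begin{proof}
Normalize the right hand side to be $1$. For $-1\le n\le n_*$ let
$X_n=\sum_j\epsilon_ja^j_n$ and $b_n=(a_n^1,\dots,a_n^d)\in\mathbb C^d$. With
$|\cdot|$ denoting the Euclidean norm, define
\[
\Omega(n)=\sup_K\ \sup_{-1\le n_0<\dots<n_K\le n}\
\sum_{i=1}^K|b_{n_i}-b_{n_{i-1}}|^s,\qquad\Omega(-1)=0.
\]
As $s\ge2$, Minkowski's inequality gives $\Omega\le1$. Moreover
\begin{equation}\label{control}
|b_n-b_{n'}|^s\le\Omega(n)-\Omega(n')\qquad\text{for }n'\le n.
\end{equation}

For $\ell\ge0$, the level sets of $\lfloor2^\ell\Omega(n)\rfloor$ partition the
index set into at most $2^\ell+1$ intervals. These partitions become finer as
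$\ell$ increases. Let $\pi_\ell(n)$ be the first point of the interval of the
$\ell$th partition that contains $n$, and let $\pi_{-1}(n)=-1$. For large
$\ell$ we have $\Omega(\pi_\ell(n))=\Omega(n)$ for all $n$, and hence
$X_{\pi_\ell(n)}=X_n$. Therefore
\[
X=\sum_{\ell\ge0}Y^\ell,\qquad
Y^\ell_n=X_{\pi_\ell(n)}-X_{\pi_{\ell-1}(n)}.
\]
By \eqref{control},
$|b_{\pi_\ell(n)}-b_{\pi_{\ell-1}(n)}|\le2^{-(\ell-1)/s}$. Khintchine's
inequality then gives $\E|Y_n^\ell|^r\lc2^{-\ell r/s}$.

The sequence $Y^\ell$ takes a constant value $y_J$ on each interval $J$ of the
$\ell$th partition. In any sum of increments along increasing indices, each $J$
occurs in at most two nonzero terms. Thus
$\|Y^\ell\|_{V^r}^r\le2^r\sum_J|y_J|^r$, and
\[
\big(\E\|Y^\ell\|_{V^r}^r\big)^{1/r}\lc2^{\ell/r-\ell/s}.
\]
Since $r>s$ we may sum over $\ell$. This bounds
$(\E\|X\|_{V^r}^r)^{1/r}$, and hence also the second moment.
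\end{proof}

\begin{remark}
No such inequality holds with supremum norms on both sides. If the vectors
$b_n$ run through $\{-1,1\}^d$, then each $a^j$ is bounded by $1$, whereas
$\sup_n|X_n|=d$ for every choice of signs. For this reason the Carleson--Hunt
inequality could not replace \eqref{osttw} in our argument.
\end{remark}

For $0<\rho<1$ let $N_\rho$ be the Fourier multiplier operator on $\T^d$ with
symbol $\rho^{\#k}$. It acts termwise on sequence-valued functions. The second
estimate uses the idea of \cite{IVV}.

\begin{proposition}\label{smoothing}
Let $F_1,\dots,F_d$ be sequence-valued trigonometric polynomials on $\T^d$ such
that $F_j$ has mean zero in $x_j$. Then
\[
\Big\|N_\rho\sum_{j=1}^dF_j\Big\|_{L^2(V^r)}^2
\lc\frac{\rho}{1-\rho}\sum_{j=1}^d\|F_j\|_{L^2(V^s)}^2.
\]
\end{proposition}

\begin{proof}
Let $\delta_1,\dots,\delta_d$ be independent random variables, equal to $1$
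with probability $\rho$ and to $0$ otherwise. For $x,y\in\T^d$ let
$z=z(x,y,\delta)$ be the point with $z_j=x_j$ if $\delta_j=1$ and $z_j=y_j$ if
$\delta_j=0$. Testing on characters shows that
\[
N_\rho F(x)=\E_\delta\int F(z)\,dy.
\]
If $\delta_j=0$ then $\int F_j(z)\,dy=0$, by the hypothesis on $F_j$. If
$\delta_j=1$ then $(\delta_j-\rho)/(1-\rho)=1$. We may therefore insert this
factor in the formula for $N_\rho F_j$, and we obtain
\begin{equation}\label{identity}
N_\rho\sum_jF_j(x)=\frac1{1-\rho}\,\E_\delta\int
\sum_j(\delta_j-\rho)F_j(z)\,dy.
\end{equation}

For each fixed $\delta$, the map $(x,y)\mapsto z$ carries Haar measure on
$\T^d\times\T^d$ to Haar measure on $\T^d$. Applying Jensen's inequality to
\eqref{identity}, we find that
\[
\Big\|N_\rho\sum_jF_j\Big\|_{L^2(V^r)}^2\le\frac1{(1-\rho)^2}
\int\E_\delta\Big\|\sum_j(\delta_j-\rho)F_j(z)\Big\|_{V^r}^2dz.
\]
On the right hand side $z$ no longer depends on $\delta$, and the variables
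$\delta_j-\rho$ are independent with mean zero. By symmetrization and
Proposition \ref{type}, the integrand is at most
\begin{align*}
4\,\E_\delta\E_\epsilon
\Big\|\sum_j\epsilon_j(\delta_j-\rho)F_j(z)\Big\|_{V^r}^2
&\lc\sum_j\E(\delta_j-\rho)^2\,\|F_j(z)\|_{V^s}^2\\
&=\rho(1-\rho)\sum_j\|F_j(z)\|_{V^s}^2.
\end{align*}
Integration in $z$ completes the proof.
\end{proof}

\section{Conclusion of the proof}\label{conclusion}

We prove Theorem \ref{upper}, under the reductions made in Section
\ref{reduction}. We may assume that $r<\infty$, and we fix $s\in(2,r)$. The
constant term of $f$ contributes at most $|\widehat f(0)|\le\|f\|_2$ to the
left hand side of \eqref{main}, so we may also assume that $\widehat f(0)=0$.

Let $\rho=1-\frac1{2m}$, and define $g$ by
\[
\widehat g(k)=\rho^{-\#k}\widehat f(k).
\]
Since $f$ has order at most $m$ and $\rho^m\ge\frac12$, Plancherel's theorem
gives $\|g\|_2\le2\|f\|_2$. The operators $S_n$ commute with $N_\rho$, so that
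$S[f]=N_\rho S[g]$. Decompose $S[g]=\sum_jF_j$ as in Lemma \ref{pieces}. By
Proposition \ref{smoothing},
\[
\|S[f]\|_{L^2(V^r)}^2\lc\frac\rho{1-\rho}\sum_j\|F_j\|_{L^2(V^s)}^2
\lc m\,\|g\|_2^2\le4m\,\|f\|_2^2.
\]
None of the constants depends on $d$, $n_*$ or the boxes. This proves
\eqref{main}. \qed

\appendix

\section{Convergence and divergence on the infinite torus}\label{appendix}

In this appendix we prove Theorem \ref{infinite}.

\begin{proof}[Proof of {\rm(i)}]
Write $f=\widehat f(0)+\sum_{\ell\ge0}f_\ell$, where $f_\ell$ contains the
frequencies with $2^\ell\le\#k<2^{\ell+1}$. By Theorem \ref{upper} and the
Cauchy--Schwarz inequality,
\[
\|S[f]\|_{L^2(V^r)}\lc|\widehat f(0)|+\sum_{\ell\ge0}2^{\ell/2}\|f_\ell\|_2
\lc\Big(1+\sum_{\ell\ge0}\frac{2^\ell}{w(2^\ell)}\Big)^{1/2}\|f\|_w.
\]
The last series converges by Cauchy's condensation test. A sequence of finite
$r$-variation, $r<\infty$, is a Cauchy sequence. Hence $S_nf$ converges almost
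everywhere, and the limit is $f$ because $S_nf\to f$ in $L^2$.
\end{proof}

Both divergent series are assembled by means of the following observation.

\begin{lemma}\label{glue}
Fix an exhaustion. Let $h_1,h_2,\dots$ be trigonometric polynomials in pairwise
disjoint sets of variables, with $\sum_\ell\|h_\ell\|_w^2<\infty$. Suppose there
are $c_0>0$ and integers $\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots$ such that
$S_{\alpha_\ell}h_\ell=0$, $S_{\beta_\ell}h_\ell=h_\ell$, and
\begin{equation}\label{event}
\meas\Big\{\max_{\alpha_\ell\le n\le\beta_\ell}|S_nh_\ell|\ge c_02^\ell\Big\}
\ge\frac1{20}.
\end{equation}
Then $f=\sum_\ell h_\ell$ belongs to $H_w$, and $\sup_n|S_nf|=\infty$ almost
everywhere.
\end{lemma}

\begin{proof}
The frequencies of $h_\ell$ lie in $B_{\beta_\ell}\setminus B_{\alpha_\ell}$,
and these sets are disjoint. Thus $f\in H_w$, and
$S_nf-S_{\alpha_\ell}f=S_nh_\ell$ for $\alpha_\ell\le n\le\beta_\ell$. The
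events in \eqref{event} depend on disjoint sets of variables, so they are
independent. By the Borel--Cantelli lemma almost every point belongs to
infinitely many of them.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We choose $h_\ell$ inductively. Take $m$ so large that
$W=\sum_{j=1}^m1/w(j)\ge8^\ell$, and put $a_j=2^\ell/(Ww(j))$. Then
$\sum_ja_j=2^\ell$. Let $h_\ell=\sum_ja_j\Delta_j$, with $\Delta_j$ as in
Proposition \ref{tree}, written in $m$ variables that have not yet been used.
Every frequency of $\Delta_j$ has $\#k=j$, and so
\[
\|h_\ell\|_w^2\le\sum_{j=1}^ma_j^2w(j)=4^\ell/W\le2^{-\ell}.
\]
We choose the parameter $A$ so large that $A$ exceeds $\beta_{\ell-1}$ (if
$\ell>1$), that the new variables are among the first $d_A$, and that
$b_A\ge D_m(A+2^m)$. This is possible since $b_n/n\to\infty$ and $D_m$ does not
depend on $A$. By Proposition \ref{tree}(a), $S_nh_\ell=T_nh_\ell$ for all
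$n\ge A$. By (a) and (b), the hypotheses of Lemma \ref{glue} hold with
$\alpha_\ell=A$, $\beta_\ell=A+2^m$ and $c_0=1/10$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Given $\ell$, choose $m$ with $w(m)\le8^{-\ell}m$. Since $w\ge1$, we have
$m\ge8^\ell$. Let $h_\ell=2^\ell m^{-1/2}P$, with $P$ as in \eqref{P}, written
in $m$ variables that have not yet been used. Then
\[
\|h_\ell\|_w^2\le4^\ell w(m)/m\le2^{-\ell},\qquad
\|h_\ell\|_\infty\le2^{-\ell/2}.
\]
Put $\alpha_\ell=L-D-1$ and $\beta_\ell=L+D$. We take $L$ so large that
$\alpha_\ell$ exceeds $\beta_{\ell-1}$ (if $\ell>1$) and that the new variables
are among the first $d_{\alpha_\ell}$. The proof of Theorem \ref{lower} shows
that Lemma \ref{glue} applies with $c_0=c$.

The series $f=\sum_\ell h_\ell$ converges uniformly, and its terms are analytic
polynomials. Each variable occurs in at most one $h_\ell$. Hence every partial
derivative of $f$ of positive order is a trigonometric polynomial, and in
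particular is continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} L. Carleson, \emph{On convergence and growth of partial sums of
Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem{Da} H. Dabhi, \emph{A variation norm Carleson theorem in higher
dimensions}, arXiv:2508.17272.

\bibitem{Fe} C. Fefferman, \emph{On the convergence of multiple Fourier
series}, Bull. Amer. Math. Soc. 77 (1971), 744--745.

\bibitem{FR1} E. Fern\'andez and L. Roncal, \emph{On the absolute divergence of
Fourier series in the infinite dimensional torus}, arXiv:1906.02300.

\bibitem{FR2} E. Fern\'andez and L. Roncal, \emph{A decomposition of
Calder\'on--Zygmund type and some observations on differentiation of integrals
on the infinite-dimensional torus}, arXiv:2001.01499.

\bibitem{Fu} D. V. Fufaev, \emph{Summation of Fourier series on the
infinite-dimensional torus}, Mat. Zametki 103 (2018), 927--935.

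\bibitem{HS} H. Hedenmalm and E. Saksman, \emph{Carleson's convergence theorem
for Dirichlet series}, Pacific J. Math. 208 (2003), 85--109.

\bibitem{Hu} R. A. Hunt, \emph{On the convergence of Fourier series},
Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ.
Press, 1968, 235--255.

\bibitem{IVV} P. Ivanisvili, R. van Handel and A. Volberg, \emph{Rademacher
type and Enflo type coincide}, Ann. of Math. 192 (2020), 665--678.

\bibitem{Ka} G. A. Karagulyan, \emph{On unboundedness of maximal operators for
directional Hilbert transforms}, Proc. Amer. Math. Soc. 135 (2007), 3133--3141.

\bibitem{KS} B. S. Kashin and A. A. Saakyan, \emph{Orthogonal Series}, Transl.
Math. Monogr. 75, Amer. Math. Soc., 1989.

\bibitem{KMPRR} D. Kosz, J. C. Mart\'inez-Perales, V. Paternostro, E. Rela and
L. Roncal, \emph{Maximal operators on the infinite-dimensional torus},
arXiv:2109.04811.

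\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright,
\emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. 14 (2012),
421--464.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Random series in the real interpolation
spaces between the spaces $v_p$}, Geometrical Aspects of Functional Analysis
(1985/86), Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Convergencia de series de Fourier
de infinitas variables}, Publ. Sec. Mat. Univ. Aut\`onoma Barcelona 21 (1980),
237--241.

\bibitem{Sj} P. Sj\"olin, \emph{Convergence almost everywhere of certain
singular integrals and multiple Fourier series}, Ark. Mat. 9 (1971), 65--90.

\bibitem{Te} N. R. Tevzadze, \emph{The convergence of the double Fourier series
of a square summable function}, Sakharth. SSR Mecn. Akad. Moambe 58 (1970),
277--279.

\end{thebibliography}

\end{document}
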